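\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Distributional Rashevskii-Chow Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_\nu$ be vector fields on a smooth manifold. By the Rashevskii-Chow theorem, if they are smooth and their brackets of length at most $r$ span the tangent space at $x_*$, then each nearby point $x$ is reached along their integral curves in time $O(d(x,x_*)^{1/r})$. Feleqi, Gupta and Rampazzo extended this to bounded measurable brackets, which in general requires $r-1$ bounded derivatives of the fields. We show that about half as many derivatives suffice and that the brackets need not be bounded. The conclusion holds for fields of H\"older class $\cC^\alpha$ with $\alpha>(r-1)/2$. The brackets are then only distributions, and the rank condition becomes a one-sided inequality. The threshold is sharp: for every $r\ge2$, controllability can fail when $\alpha=(r-1)/2$.
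\end{abstract}

\maketitle

\section{Introduction}
\subsection{Problem Statement}
Let $f=(f_1,\dots,f_\nu)$ be continuous vector fields on a smooth manifold $\mM$ of dimension $n$. We study the control system
\begin{equation}\label{system}
\dot x=\sum_{i=1}^\nu u_if_i(x),
\end{equation}
with piecewise constant controls taking values in $\{\pm\mathbf e_1,\dots,\pm\mathbf e_\nu\}$. A trajectory is thus a finite chain of \emph{arcs}, each an integral curve of some $\pm f_i$. If integral curves are not unique, all of them are allowed, as in the ``weak'' notions of \cite{FGR}. Fix $x_*\in\mM$ and a Riemannian distance $d$. The \emph{minimum time} $T(x)$ is the infimum of the durations of the trajectories from $x_*$ to $x$. The system is \emph{small-time locally controllable} (STLC) from $x_*$ if, for each $t>0$, the points reached within time $t$ fill a neighborhood of $x_*$.

For smooth fields whose iterated Lie brackets of length at most $r$ span $T_{x_*}\mM$, the Rashevskii-Chow theorem \cite{Ras,Chow} gives STLC, and moreover
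\begin{equation}\label{holder}
T(x)\le C\,d(x,x_*)^{1/r}\quad\text{for $x$ near $x_*$.}
\end{equation}
This remains true for fields of class $C^{r-1}$ \cite{BBP}, and whenever each field has as many continuous derivatives as the spanning brackets use \cite{FR15}. Rampazzo and Sussmann \cite{RS01} treated Lipschitz fields and $r=2$ by means of a set-valued bracket. Set-valued brackets $B_\set(f)$ of any length were introduced in \cite{FR17}, and they lead to the following result, which is our starting point. The \emph{depth} of an entry of a formal bracket is the number of pairs of square brackets enclosing it.

\begin{theorem}[$L^\infty$ Rashevskii-Chow theorem, Feleqi-Gupta-Rampazzo \cite{FGR}]\label{old}
Let $B_1,\dots,B_\ell$ be formal brackets of length at most $r$. Assume that each field occurring at depth $k\ge1$ in one of them is of class $C^{k-1,1}$, and that every choice of vectors $v_i\in(B_i)_\set(f)(x_*)$ spans $T_{x_*}\mM$. Then \eqref{system} is STLC from $x_*$ and \eqref{holder} holds.
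\end{theorem}

Here the brackets are bounded functions, and $[f_1,[f_2,\dots,[f_{r-1},f_r]\dots]]$ can be used only if $f_{r-1}$ and $f_r$ have $r-1$ bounded derivatives. To remove these restrictions we must answer two questions.
\begin{enumerate}[{\bf (Q1)}]
\item \emph{What do the brackets and the rank condition mean for rougher fields?}
\item \emph{How does a bracket without pointwise values produce motion?}
\end{enumerate}

For {\bf (Q1)}, write $\cC^\alpha=C^{k,\theta}_{\loc}$ when $\alpha=k+\theta$, with $k\ge0$ an integer and $0<\theta\le1$. A bracket of length $r$ contains $r-1$ derivatives, but integration by parts lets two factors share them. For this reason it is a well-defined distribution as soon as $\alpha>(r-1)/2$. For $r=2$ this is a known use of paraproducts; see \cite{Yao}. The rank condition is replaced by an inequality.

\begin{definition}[Positivity]\label{positive}
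Let $V$ be a distributional vector field and $0\ne p\in T^*_{x_*}\mM$. We call $V$ \emph{positive at $(x_*,p)$} if, in a chart, there are $c>0$ and a neighborhood $U$ of $x_*$ such that
\[
q\cdot V\ge c\quad\text{in }\mathcal D'(U)\qquad\text{whenever }|q-p|\le c.
\]
\end{definition}

A continuous $V$ is positive at $(x_*,p)$ exactly when $p\cdot V(x_*)>0$. So for smooth fields the hypothesis of the next theorem is the usual rank condition.

For {\bf (Q2)}, we give up the asymptotic formula for commutators of flows on which Theorem~\ref{old} rests. We lift the system to a nilpotent group, in the spirit of Rothschild and Stein \cite{RoSt}, using the Taylor polynomials of the fields as in \cite{BBP}. A suitable average of a bracket then turns out to be, up to a small error, an average of the displacements produced by loops in the group. A fixed-point argument converts such averages into trajectories with a bounded number of arcs. This gives the main result (see Theorem~\ref{main}).

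\begin{theorem}[Distributional Rashevskii-Chow theorem]\label{intro-main}
Let $r\ge2$ and $f_1,\dots,f_\nu\in\cC^\alpha$, with $\alpha>(r-1)/2$. Assume that for each nonzero $p\in T^*_{x_*}\mM$ there is a formal bracket $B$ of length at most $r$ such that $B(f)$ or $-B(f)$ is positive at $(x_*,p)$. Then \eqref{system} is STLC from $x_*$, and \eqref{holder} holds with trajectories having a bounded number of arcs.
\end{theorem}

The selected brackets may be unbounded or have a singular part. Nothing is assumed about their sub-brackets or about the other brackets. The range of $\alpha$ cannot be enlarged.

\begin{theorem}[Sharpness]\label{sharp}
For each $r\ge2$ there are five uniquely integrable vector fields on $\rr^4$, of class $\cC^{(r-1)/2}$, with the following properties. They satisfy the bracket hypothesis of Theorem~\ref{intro-main} at the origin, with brackets that are bounded functions. Yet no trajectory from the origin leaves a certain hyperplane.
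\end{theorem}

Theorem~\ref{old} assigns different regularities to different fields, so from length three on neither regularity hypothesis implies the other. Theorem~\ref{main} admits brackets of both kinds and contains both theorems. It also allows linear combinations of brackets when $r\ge3$. One might hope that \eqref{holder} holds for \emph{any} unequal H\"older exponents for which the brackets are defined. Proposition~\ref{unequal} shows that it does not. We do not know whether STLC alone holds in that generality. Further related work is discussed in Remark~\ref{literature}.

\section{Distributional Iterated Lie Brackets}
All statements are local. From now on we work in one chart, with $\mM=\rr^n$ and $x_*=0$, and we cut off the fields so that they have compact support. We write $[g_1,g_2]=Dg_2\,g_1-Dg_1\,g_2$. By $\rho_\ve$ we denote a nonnegative smooth mollifier supported in the ball of radius $\ve$.

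\subsection{Formal Brackets and a Product Estimate}
The variables $X_1,\dots,X_\nu$ are formal brackets of length one. If $B_1,B_2$ are formal brackets, so is $[B_1,B_2]$, and the lengths add. Variables may be repeated. For smooth fields $g$ and $B$ of length $m$, substitution gives a field $B(g)$. Each of its components is a sum of products of $m$ factors, carrying $m-1$ derivatives in all. The following estimate for such products is proved in Appendix~\ref{app-product}.

\begin{lemma}\label{product}
Let $m,k\ge2$ and $\alpha>(m-1)/2$. Let $\varphi,u_1,\dots,u_k\in C_c^\infty(\rr^D)$, and let $\mu_i$ be multi-indices with $\sum_i|\mu_i|\le m-1$.
\begin{enumerate}[(i)]
\item One has
\[
\Big|\int\varphi\prod_i\partial^{\mu_i}u_i\Big|\le C\|\varphi\|_{W^{m-1,1}}\prod_i\|u_i\|_{\cC^\alpha}.
\]
If $k=2$, one may instead use $\|u_1\|_{\cC^{\alpha_1}}\|u_2\|_{\cC^{\alpha_2}}$, for any $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2>m-1$.
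\item Suppose that $\alpha>1$, that the variables are split as $(\xi,\eta)$, and that the $\mu_i$ contain at most $k-1$ derivatives in $\eta$ altogether. Then, in the displayed estimate, one needs only the $L^1$ norms of those derivatives of $\varphi$ that are of order at most $k-2$ in $\eta$.
\end{enumerate}
\end{lemma}

By inserting cutoffs, the norms of the $u_i$ can be taken on a fixed neighborhood of the support of $\varphi$.

\subsection{Brackets as Distributions}
\begin{definition}
For continuous fields $f$, we set $B(f)=\lim_{\ve\to0}B(f*\rho_\ve)$ whenever this limit exists in the sense of distributions.
\end{definition}

\begin{proposition}\label{exists}
Let $B$ have length $m\ge2$, and let the fields occurring in it be of class $\cC^\alpha$, with $\alpha>(m-1)/2$. Then $B(f)$ exists and does not depend on the mollifier or on the chart. If these fields also belong to $W^{m-1,1}_{\loc}$, then $B(f)$ is the locally integrable field given almost everywhere by the classical formula.
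\end{proposition}

\begin{proof}
Fix $(m-1)/2<\alpha'<\alpha$. The mollified fields converge to $f$ in $\cC^{\alpha'}$. By Lemma~\ref{product}(i) and multilinearity, $B(g^i)$ converges for every smooth sequence $g^i\to f$ in $\cC^{\alpha'}$, and the limit does not depend on the sequence. Smooth changes of coordinates preserve this convergence, which proves the first claim. In the Sobolev case, the Gagliardo-Nirenberg inequality gives $D^jf\in L^{(m-1)/j}$ for $1\le j\le m-1$. By H\"older's inequality, each product in $B(f*\rho_\ve)$ then converges in $L^1$.
\end{proof}

The limit is multilinear in the entries of $B$ and inherits the estimates of Lemma~\ref{product}, with any exponent $\alpha'$ as above.

\subsection{Positivity}
A nonnegative distribution is a measure. Hence the condition in Definition~\ref{positive} says that $V$ is a vector measure on $U$ satisfying
\begin{equation}\label{measure}
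p\cdot V\ge c\,(dx+|V|),
\end{equation}
where $|V|$ is the total variation measure. It follows from \eqref{measure} that there is $c_0>0$ such that
\begin{equation}\label{cone}
\int\varphi\,M\,dV\in\mathcal K:=\{v\in\rr^n:\ p\cdot v\ge c_0(1+|v|)\}
\end{equation}
for every probability density $\varphi\in C_c(U)$ and every continuous matrix field $M$ with $|M-I|\le c_0$. The set $\mathcal K$ is closed and convex. Formula \eqref{measure} also shows that positivity does not depend on the chart, since a change of chart multiplies $V$ by a continuous matrix field.

\section{Almost Translations and an Open Mapping Theorem}
\subsection{Almost Translations}
A \emph{word} is a list $w=(j_1,s_1)\cdots(j_N,s_N)$ of indices and real times. It prescribes following $f_{j_1}$ for the signed time $s_1$, then $f_{j_2}$ for the signed time $s_2$, and so on. Its duration is $|w|=\sum|s_i|$, and $w(x)$ is the set of the endpoints of its trajectories from $x$. The word $w^{-1}$ has the opposite order and opposite times, and $tw$ has all times multiplied by $t$. In a \emph{continuous family} of words the indices are fixed and the times vary continuously.

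\begin{definition}[Almost translations]\label{almost}
A \emph{system of almost translations of order $m$} assigns to each small $\delta>0$ a number $\ve\ge\delta$, a compact path-connected space $K$, a continuous family of words $(w_k)_{k\in K}$, and a continuous map $\gamma\colon K\to\rr^n$ having a zero. We require that, as $\delta\to0$:
\begin{enumerate}[(i)]
\item the number of arcs is bounded, $\sup|w_k|=O(\delta^{1/m})$, and $\sup|\gamma|=O(\ve)$;
\item for each fixed $\Lambda$, one has $y=x\pm\gamma(k)+o(\delta)$, uniformly for $k\in K$, $|x|\le\Lambda\ve$ and $y\in w_k^{\pm1}(x)$.
\end{enumerate}
Let $\cH_\delta$ be the convex hull of $\gamma(K)\cup(-\gamma(K))$. The system \emph{realizes} a covector $p$ if there are $c>0$ and vectors $v_\delta\in\cH_\delta$ with
\[
p\cdot v_\delta\ge c\,(\delta+|v_\delta|)\quad\text{for all small }\delta.
\]
\end{definition}

The displacements $\gamma(k)$ may be much larger than $\delta$, and only a convex combination of them has to point in the right direction. Appendix~\ref{app-open} shows that this is enough.

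\begin{theorem}[Open mapping theorem]\label{open}
Suppose that each nonzero covector is realized by a system of almost translations of order at most $r$. Then there are $N$ and $C$ such that each $x$ near $0$ belongs to $w(0)$ for some word $w$ with at most $N$ arcs and $|w|\le C|x|^{1/r}$.
\end{theorem}

\subsection{Brackets as Averages of Multi-Flows}
We now specify the brackets that can be used.

\begin{definition}\label{classes}
Let $\cL_1=\{\pm f_1,\dots,\pm f_\nu\}$. Let $\cL_2$ consist of the brackets $[f_i,f_j]$ with $f_i,f_j\in\cC^\alpha$ for some $\alpha>1/2$. For $m\ge3$, let $\cL_m$ consist of the finite sums $\sum_Bc_B\,B(f)$, where the $c_B$ are smooth functions, the $B$ have length at most $m$, and the fields occurring in them belong to $\cC^\alpha$ for some $\alpha>(m-1)/2$.
\end{definition}

The next theorem is the core of the paper.

\begin{theorem}\label{realize}
If some $V\in\cL_m$ is positive at $(0,p)$, then $p$ is realized by a system of almost translations of order $m$.
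\end{theorem}

For $m=1$ and $V=\pm f_j$, take $\ve=\delta$, $K=[0,\delta]$, $w_s=(j,s)$, $\gamma(s)=sf_j(0)$ and $v_\delta=\pm\gamma(\delta)$. The cases $m=2$ and $m\ge3$ need different arguments. We will use the following observation. If $\Psi$ is a bijection of $\rr^n$ and both $\Psi-\mathrm{id}$ and $\Psi^{-1}-\mathrm{id}$ are $\kappa$-Lipschitz, then
\begin{equation}\label{lip}
|\Psi^{\pm1}(x)-x\mp\Psi(0)|\le\kappa\,(|x|+|\Psi(0)|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{realize} for $m=2$]
Say that $V=[f_1,f_2]$ and $1/2<\alpha<1$. Put $t=\delta^{1/2}$, $\kappa=\delta^{\alpha-1/2}$ and $g_j=f_j*\rho_\delta$. Then $|g_j-f_j|\le C\delta^\alpha$ and $|Dg_j|\le C\delta^{\alpha-1}$. Along words of duration at most $4t$, the flows of the $g_j$ therefore have differential $I+O(\kappa)$. By Gronwall's lemma, each trajectory of $f$ along such a word stays within $O(t\delta^\alpha)=O(\kappa\delta)$ of the corresponding trajectory of $g$.

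We next prove a commutator estimate of the type used by Constantin, E and Titi \cite{CET}:
\begin{equation}\label{cet}
|[g_1,g_2]-V*\rho_\delta|\le C\delta^{2\alpha-1}.
\end{equation}
Fix a point $y$ and write $f_j=f_j(y)+R_j$. Bracketing with a constant field commutes with convolution, so only the terms involving both $R_1$ and $R_2$ remain. Clearly $[R_1*\rho_\delta,R_2*\rho_\delta](y)=O(\delta^{2\alpha-1})$. The fields $\delta^{-\alpha}R_j(y+\delta\,\cdot)$ are bounded in $\cC^\alpha$ on the ball of radius $2$. Rescaling and Lemma~\ref{product}(i) thus give the same bound for $([R_1,R_2]*\rho_\delta)(y)$.

For $0\le s\le t$ let
\[
w_s=(1,s)(2,t)(1,-s)(2,-t),\qquad
\gamma(s)=e^{-tg_2}\circ e^{-sg_1}\circ e^{tg_2}\circ e^{sg_1}(0).
\]
We use the integral formula for a commutator of flows; see \cite{RS07}. With $y(s,\tau)=e^{\tau g_2}\circ e^{sg_1}(0)$, it reads
\[
\gamma'(s)=\int_0^tM(s,\tau)\,[g_1,g_2](y(s,\tau))\,d\tau,
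\]
where $M(s,\tau)$ is the differential of $e^{-tg_2}\circ e^{-sg_1}\circ e^{(t-\tau)g_2}$ at $y(s,\tau)$. Since $M=I+O(\kappa)$, formulas \eqref{cone} and \eqref{cet} show that the integrand lies within $o(1)$ of $\mathcal K$. As $\gamma(0)=0$, we get
\[
p\cdot\gamma(s)\ge\tfrac12c_0\,(st+|\gamma(s)|)
\]
for small $\delta$. Let $s_0$ be the largest number in $[0,t]$ such that $|\gamma|\le\delta$ on $[0,s_0]$. Either $s_0t=\delta$ or $|\gamma(s_0)|=\delta$. In both cases $p\cdot\gamma(s_0)\ge\frac14c_0(\delta+|\gamma(s_0)|)$. Take $K=[0,s_0]$ and $\ve=\delta$. Condition (ii) of Definition~\ref{almost} follows from \eqref{lip} and the comparison of trajectories above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize} for $m\ge3$]
Let $V=\sum c_BB(f)$ and discard the fields that do not occur in $V$. After decreasing $\alpha$, we may assume that it is not an integer, that
\[
1\le(m-1)/2<\alpha<m-1,
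\]
and that the mollifications of the $f_j$ converge in $\cC^\alpha$. Until Step 5 we assume that every $B$ has length exactly $m$. Put
\[
t=\delta^{1/m},\qquad\sigma=t^\alpha,\qquad\ve=t\sigma.
\]
Then $\ve\ge\delta$. Since $2\alpha+1>m$, we also have
\begin{equation}\label{small}
t\sigma^2=o(\delta).
\end{equation}

\emph{Step 1: lifting.}
Let $P_j$ be a smooth compactly supported field that agrees near $0$ with the Taylor polynomial of $f_j$ of degree $\lfloor\alpha\rfloor$, and put $R_j=f_j-P_j$. Let $\mathfrak g$ be the free nilpotent Lie algebra of step $m-1$ on $X_1,\dots,X_\nu$. We identify it with its simply connected group $G$ through the exponential map. We also write $X_j$ for the left-invariant field, whose value at $\xi$ is
\begin{equation}\label{left}
X_j(\xi)=\frac{\ad\xi}{1-e^{-\ad\xi}}\,X_j.
\end{equation}
Regard $\xi\in\mathfrak g$ as a Lie polynomial of degree at most $m-1$. Let $\xi(tP)$ be the field obtained by substituting $tP_j$ for $X_j$, and let $\Phi_\xi$ be its flow at time one. For bounded $\xi$, we have $\Phi_\xi=\mathrm{id}+O(t)$ together with all derivatives. Define
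\[
Z_j(t,\xi,y)=D\Phi_\xi(y)^{-1}\big(tP_j(\Phi_\xi(y))-X_j\Phi_\xi(y)\big),
\]
where $X_j$ differentiates in $\xi$. This is a smooth function of $(t,\xi,y)$.

We claim that $Z_j$ is $t^m$ times a smooth function. Put $Y=\xi(tP)$ and $\dot Y=(X_j(\xi))(tP)$. The variation of constants formula gives
\[
Z_j=(e^{Y})^*(tP_j)-\int_0^1(e^{sY})^*\dot Y\,ds.
\]
Expand the pull-backs in powers of $\ad Y$. Lie monomials of degree at least $m$ contribute $O(t^m)$. Hence, up to $O(t^m)$, the field $Z_j$ is obtained by substitution from the element
\[
e^{\ad\xi}X_j-\frac{e^{\ad\xi}-1}{\ad\xi}\,X_j(\xi)
\]
of $\mathfrak g$. This element vanishes by \eqref{left}, which proves the claim.

On $G\times\rr^n$, with variables $(\xi,\eta)$, define $\Pi(\xi,\eta)=\Phi_\xi(t\eta)$ and
\begin{equation}\label{lift}
F_j=X_j+\sigma a_j\cdot\partial_\eta,\qquad
a_j=\frac{Z_j(t,\xi,t\eta)}{t\sigma}+D\Phi_\xi(t\eta)^{-1}\frac{R_j(\Pi(\xi,\eta))}{\sigma}.
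\end{equation}
By construction,
\begin{equation}\label{related}
D\Pi\,F_j=tf_j\circ\Pi.
\end{equation}
The map $\Pi/t$ is smooth up to $t=0$, the fields $t^{-\alpha}R_j(t\,\cdot)$ are bounded in $\cC^\alpha$ on bounded sets, and $t^m\le t\sigma$. Therefore \emph{the $a_j$ are bounded in $\cC^\alpha$ on bounded sets, uniformly for small $t$}. In particular, they are uniformly Lipschitz there.

\emph{Step 2: loops are almost translations.}
The smooth fields $X_j$ are bracket-generating on $G$. So, for some list of indices, the map from times to endpoints has full rank at some point \cite{Krener}. Append the inverse of the word at that point and take a local section. This gives a smooth family of words $\omega(\xi)$ steering the identity to $\xi$, for $\xi$ near $0$. Fix a small $\varrho>0$, and let $K$ be the set of $(\xi,s)\in\mathfrak g\times\rr^\nu$ with $|\xi|,|s|\le\varrho$. The words
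\[
\ell(\xi,s)=\omega(\xi)\,(1,s_1)\cdots(\nu,s_\nu)\,\omega(\xi e^{s_1X_1}\cdots e^{s_\nu X_\nu})^{-1}
\]
trace loops in $G$ and do not depend on $t$.

For a word $w$, follow its path in $G$ from the identity. Let $I(w)\in\rr^n$ be the sum, over its arcs $(j,s)$, of the integral of $a_j(\cdot,0)$ along the arc with respect to signed time. Put
\[
h=I\circ\ell,\qquad w_{(\xi,s)}=t\,\ell(\xi,s),\qquad\gamma=t\sigma h.
\]
The function $h$ is continuous and uniformly bounded, and $h(\xi,0)=0$.

Let $|x|\le\Lambda\ve$, so that $x=\Pi(0,x/t)$ with $x/t=O(\sigma)$. Follow the fields $F_j$ from $(0,x/t)$ along $\ell(\xi,s)^{\pm1}$. Then $\eta=O(\sigma)$ throughout, so the values of $a_j$ differ from their values at $\eta=0$ by $O(\sigma)$. The endpoint is $(0,x/t\pm\sigma h+O(\sigma^2))$. By \eqref{related}, the unique trajectory of $w_{(\xi,s)}^{\pm1}$ from $x$ ends at $x\pm\gamma+O(t\sigma^2)$. In view of \eqref{small}, we have a system of almost translations of order $m$.

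\emph{Step 3: the linear part of the bracket.}
Define differential operators in $\xi$, acting on $\nu$-tuples $a=(a_j)$, by
\[
L_{X_j}a=a_j,\qquad L_{[B_1,B_2]}a=B_1(X)L_{B_2}a-B_2(X)L_{B_1}a.
\]
By induction, $L_B\big((X_jH)_j\big)=B(X)H$ for every $H$. This vanishes when $B$ has length $m$, because $G$ has step $m-1$.

Take $H(\xi)=I(\omega(\xi))$. Let $\xi_j$ be the coefficient of $X_j$ in $\xi$; we use a norm with $|\xi_j|\le|\xi|$. For $|\xi|<\varrho$ put
\[
h_j(\xi)=h(\xi,-\xi_j\mathbf e_j)=H(\xi)+\int_0^{-\xi_j}a_j(\xi e^{\tau X_j},0)\,d\tau-H(\xi e^{-\xi_jX_j}).
\]
Since $X_j\xi_j=1$, the point $\xi e^{-\xi_jX_j}$ is constant along $X_j$. Differentiation along $X_j$ therefore gives
\[
a_j(\cdot,0)=X_jH-X_jh_j.
\]
Fix a smooth probability density $\phi$ with compact support in $\{|\xi|<\varrho\}$. Put $\tilde c_B=c_B\circ\Pi$; on bounded sets all its derivatives are bounded uniformly in $t$. The terms $X_jH$ are annihilated by $L_B$, so integration by parts yields
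\[
\bar v:=\sum_B\big\langle L_B\,a(\cdot,0),\ \phi\,\tilde c_B(\cdot,0)\big\rangle=\sum_j\int h_j\psi_j\,d\xi.
\]
Here the $\psi_j$ are uniformly bounded scalar functions supported in $\operatorname{supp}\phi$. Each $t\sigma h_j(\xi)$ belongs to $\gamma(K)$. Hence there is $C_1>0$, independent of $t$, such that
\begin{equation}\label{hull}
t\sigma\bar v\in C_1\cH_\delta.
\end{equation}

\emph{Step 4: comparison with $V$.}
Suppose for the moment that the $a_j$ are smooth. Induction on a bracket $B$ of length $m$ gives
\[
B(F)=B(X)+\Big(\sigma L_Ba+\sum_{k=2}^m\sigma^kQ_{B,k}(a)\Big)\cdot\partial_\eta.
\]
Each component of $Q_{B,k}(a)$ is a sum of products of $k$ derivatives of components of $a$, with coefficients polynomial in $\xi$. Each product contains exactly $k-1$ derivatives in $\eta$ and at most $m-k$ derivatives in $\xi$. Since $B(X)=0$, we may regard $B(F)$ as an $\rr^n$-valued function.

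We test it against $\varphi(\xi,\eta)=\phi(\xi)\rho_\sigma(\eta)$. A derivative of $\tilde c_B\varphi$ of order $i$ in $\eta$ has $L^1$ norm $O(\sigma^{-i})$. By Lemma~\ref{product}(ii),
\[
\sigma^k\langle Q_{B,k}(a),\tilde c_B\varphi\rangle=O(\sigma^k\sigma^{-(k-2)})=O(\sigma^2).
\]
In the linear term, move all derivatives onto $\tilde c_B\phi$. What multiplies $\rho_\sigma(\eta)$ is then uniformly Lipschitz, so it can be evaluated at $\eta=0$ with error $O(\sigma)$. Thus
\begin{equation}\label{J1}
J:=\sum_B\langle B(F),\tilde c_B\varphi\rangle=\sigma\bar v+O(\sigma^2).
\end{equation}
On the other hand, \eqref{related} gives $t\,D\Phi_\xi(t\eta)\,B(F)=t^mB(f)\circ\Pi$. Let $\varphi_\xi$ be the density of the image of $\rho_\sigma\,d\eta$ under $\Pi(\xi,\cdot)$. Changing variables, we find
\begin{equation}\label{J2}
tJ=\delta\int\phi(\xi)\Big(\int\varphi_\xi\,D(\Phi_\xi^{-1})\,dV\Big)d\xi.
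\end{equation}
To justify \eqref{J1} and \eqref{J2} for the given fields, keep $t$ and $P$ fixed and mollify $f$ in \eqref{lift}. The resulting $a_j$ converge in $\cC^\alpha$ on bounded sets, and every term passes to the limit by Lemma~\ref{product}(i).

For small $t$, the densities $\varphi_\xi$ are supported in $U$ and $D(\Phi_\xi^{-1})=I+O(t)$. So $tJ\in\delta\mathcal K$, by \eqref{cone} and \eqref{J2}. By \eqref{small} and \eqref{J1}, we have $t\sigma\bar v=tJ+o(\delta)$. Together with \eqref{hull}, this shows that $v_\delta=t\sigma\bar v/C_1$ realizes $p$.

\emph{Step 5: shorter brackets.}
Add a variable $x_0$, and set $\hat f_0=\partial_{x_0}$ and $\hat f_j=e^{x_0}f_j$. If $B$ has length $l\le m$, then
\[
(\ad\hat f_0)^{m-l}B(\hat f)=l^{m-l}e^{lx_0}B(f).
\]
Thus $(0,V)$ is a combination, with smooth coefficients, of brackets of $\hat f$ of length exactly $m$. It is positive at the origin for the covector $(0,p)$, so Steps 1--4 apply to it.

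The words obtained are rescaled loops in $G$, so their total signed time along $\hat f_0$ is zero. Starting from $x_0=0$, each such word projects to a word for $f$, with times multiplied by the current value of $e^{x_0}=1+O(t)$. This projection is continuous and commutes with inversion. Projecting $\gamma$ as well, we obtain a system of order $m$ for $f$ that realizes $p$.
\end{proof}

\subsection{Set-Valued Brackets}
The brackets of Theorem~\ref{old} fit into the same scheme. Write $f\in C^{B-1,1}$ if each field at depth $k$ in $B$ is of class $C^{k-1,1}$. Define words by
\[
w_{X_j}(\tau)=(j,\tau),\qquad w_{[B_1,B_2]}(\tau)=w_{B_1}(\tau)\,w_{B_2}(\tau)\,w_{B_1}(\tau)^{-1}w_{B_2}(\tau)^{-1}.
\]
We need only the following result of \cite[Proposition~3.2 and Theorem~3.7]{FR17}. If $B$ has length $m\ge2$ and $f\in C^{B-1,1}$, then $B_\set(f)(0)$ is nonempty, compact and convex, and
\begin{equation}\label{asymptotic}
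\operatorname{dist}\big(w_B(\tau)(0),\ \tau^mB_\set(f)(0)\big)=o(\tau^m)\quad\text{as }\tau\downarrow0.
\end{equation}

\begin{proposition}\label{setvalued}
In this situation, if $0\notin p\cdot B_\set(f)(0)$, then $p$ is realized by a system of almost translations of order $m$.
\end{proposition}

\begin{proof}
Take $\ve=\delta$, $K=[0,\delta^{1/m}]$, the words $w_B(\tau)$, and $\gamma(\tau)=w_B(\tau)(0)$. Then $|\gamma|=O(\delta)$ by \eqref{asymptotic}. The fields involved are Lipschitz, so \eqref{lip} applies with $\kappa=O(\delta^{1/m})$. The compact interval $p\cdot B_\set(f)(0)$ avoids $0$. Hence $v_\delta=\pm\gamma(\delta^{1/m})$, with a suitable sign, realizes $p$.
\end{proof}

\section{The Main Result}
\subsection{The General Version of the Theorem}
\begin{definition}[Distributional bracket-generating condition]\label{generating}
The continuous fields $f_1,\dots,f_\nu$ are \emph{bracket-generating of step $r$ at $x_*$ in the distributional sense} if, for each nonzero $p\in T^*_{x_*}\mM$, at least one of the following holds:
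\begin{enumerate}[(a)]
\item some $V\in\cL_1\cup\dots\cup\cL_r$ is positive at $(x_*,p)$;
\item there is a formal bracket $B$, of length between $2$ and $r$, with $f\in C^{B-1,1}$ and $0\notin p\cdot B_\set(f)(x_*)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Distributional Rashevskii-Chow theorem, general version]\label{main}
Under the condition of Definition~\ref{generating}, there are $N$, $C$ and a neighborhood $\mathcal O$ of $x_*$ with the following property. Each $x\in\mathcal O$ is reached from $x_*$ by a trajectory of \eqref{system} with at most $N$ arcs and duration at most $C\,d(x,x_*)^{1/r}$. In particular, \eqref{system} is STLC from $x_*$ and \eqref{holder} holds.
\end{theorem}

Theorem~\ref{intro-main} is a special case. So is Theorem~\ref{old}. Indeed, under its hypothesis, for each $p\ne0$ some set $p\cdot(B_i)_\set(f)(x_*)$ avoids $0$; otherwise one could choose all the $v_i$ in $\ker p$.

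\begin{remark}\label{literature}
Other nonsmooth versions of the theorem include those of Karmanova and Vodopyanov \cite{KV}, for Carnot manifolds of low regularity, and of Montanari and Morbidelli \cite{MM}, for $C^1$ fields with continuous, horizontally Lipschitz brackets. T\"ureli \cite{Tur} treats corank one subbundles with a continuous exterior differential. Kryzhevich, Stepanov and Trevisan \cite{KST} prove a weak version for Sobolev fields whose flows are defined almost everywhere. Simi\'c \cite{Sim} bounds the distance of a H\"older distribution from below and asks for upper bounds. The case $r=2$ above gives one under a positivity assumption.
\end{remark}

\begin{example}
Let $r\ge2$, and let $h^{(r-1)}$ be the sum of Lebesgue measure and the Cantor measure on $[0,1]$. Then $h\in\cC^\alpha$ for $\alpha=r-2+\log2/\log3>(r-1)/2$. For arbitrary $b_i\in\cC^\alpha(\rr^2)$, consider on $\rr^3$ the fields
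\[
f_1=\partial_x,\qquad f_2=\partial_y+\Big(h(x)+\sum_{i=0}^{r-2}x^ib_i(y,z)\Big)\partial_z.
\]
The bracket $(\ad f_1)^{r-1}f_2=h^{(r-1)}(x)\,\partial_z$ is not a function. If $p\ne0$ annihilates $f_1(x_*)$ and $f_2(x_*)$, then $p\cdot\partial_z\neq0$, so this bracket or its opposite is positive at $(x_*,p)$. Thus \eqref{holder} holds at every point.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{realize} and Proposition~\ref{setvalued}, each nonzero covector is realized by a system of almost translations of order at most $r$. Apply Theorem~\ref{open}. The trajectories it provides stay near $0$, so the cutoffs play no role.
\end{proof}

\begin{corollary}[An $L^s$ Rashevskii-Chow theorem]\label{sobolev}
Let $r\ge2$, $1\le s\le\infty$, $s>2n/(r-1)$ and $f_j\in W^{r-1,s}_{\loc}$. Assume that for each $p\ne0$ there are a formal bracket $B$ of length at most $r$, a sign, and $c>0$ such that
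\[
\pm p\cdot B(f)\ge c\,(1+|B(f)|)\quad\text{almost everywhere near }x_*.
\]
Then the conclusion of Theorem~\ref{main} holds.
\end{corollary}

\begin{proof}
By the Sobolev embedding, $f_j\in\cC^\alpha$ for some $\alpha>(r-1)/2$. Use Proposition~\ref{exists}, formula \eqref{measure} and Theorem~\ref{intro-main}.
\end{proof}

\begin{remark}
The corollary gives more than Theorem~\ref{old} even for fields of class $C^{r-2,1}$. In that case the set $B_\set(f)(x_*)$, which is defined through several independent sequences of points, can be replaced by its subset consisting of the convex combinations of essential limit values of $B(f)$ at $x_*$. The analogue of \eqref{asymptotic} can fail for a bracket defined through a single sequence \cite[Section~7]{RS07}. Such a bracket is nevertheless sufficient for controllability.
\end{remark}

\subsection{Optimality of the Regularity Hypothesis}
\begin{proof}[Proof of Theorem~\ref{sharp}]
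Let $\alpha=(r-1)/2$ and use coordinates $(x,y_0,y_1,z)$. Choose $\chi\in C_c^\infty(\{1/2<|z|<2\})$ with $\sum_{l\in\mathbb Z}\chi(2^lz)^2=1$ for $z\ne0$. For $l\ge0$, with $i=l\bmod2$, put
\[
\chi_l=\chi(2^lz),\qquad N_l=4^l,\qquad\theta_l=N_l(x+y_i),\qquad e_l=\partial_{y_i}+\partial_z,
\]
\[
Y_l=N_l^{-\alpha}\chi_l\cos\theta_l\;e_l,\qquad Z_l=N_l^{-\alpha}\chi_l\sin\big(\theta_l-(r-2)\pi/2\big)\,e_l.
\]
The five fields are $\partial_x$, $\partial_{y_0}$, $\partial_{y_1}$, $Y=\sum_lY_l$ and $Z=\sum_lZ_l$.

The derivatives of order $j$ of $Y_l$ and $Z_l$ are $O(N_l^{j-\alpha})$, and each point lies in at most two of the supports of the $\chi_l$. Hence $Y,Z\in\cC^\alpha$. They are smooth for $z\ne0$. Since $2\alpha\ge1$ and they vanish for $|z|\ge2$, they satisfy $|Y|+|Z|\le C|z|$. It follows that all five fields are uniquely integrable and that no trajectory leaves $\{z=0\}$.

Consider the bracket $V=[Y,(\ad\partial_x)^{r-2}Z]$, of length $r$. We have
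\[
Z_l':=\partial_x^{r-2}Z_l=N_l^{\alpha-1}\chi_l\sin\theta_l\;e_l,\qquad[Y_l,Z_l']=\chi_l^2\,e_l.
\]
If $|k-l|=1$, then $e_l\theta_k=e_k\theta_l=0$. Only the cutoffs are then differentiated, and $[Y_l,Z_k']=O(2^{-l})=O(|z|)$. If $|k-l|>1$, the bracket vanishes. So the brackets of the partial sums are uniformly bounded, and for $z\neq0$ they converge pointwise to
\[
V_0=\sum_l\chi_l^2\,e_l+O(|z|).
\]

It remains to check that no mass concentrates on $\{z=0\}$. When $|\mu|+|\mu'|=2\alpha$, the pairing $\int\varphi\,\partial^\mu u\,\partial^{\mu'}v$ is continuous on $H^\alpha_{\loc}\times H^\alpha_{\loc}$, by duality. So the bracket is continuous from this space to distributions. By interpolation between $L^2$ and $H^{r-1}$, the local $H^\alpha$ norms of $Y_l$ and $Z_l$ are $O(2^{-l/2})$. Thus both the partial sums and the mollifications converge to $Y,Z$ in $H^\alpha_{\loc}$. Hence $V$ exists as a distribution and equals $V_0$.

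The $z$-component of the bounded field $V$ is $1+O(|z|)$ near $0$. Therefore $\pm V$ is positive at $(0,\pm dz)$. Every covector that is not a multiple of $dz$ is handled by $\partial_x$, $\partial_{y_0}$ or $\partial_{y_1}$.
\end{proof}

By Lemma~\ref{product}(i), the bracket $[f_2,[\partial_x,f_3]]$ is defined as soon as the H\"older exponents of $f_2$ and $f_3$ add up to more than $2$. This weaker requirement does not give \eqref{holder}.

\begin{proposition}\label{unequal}
There are uniquely integrable fields on $\rr^4$, with $f_1=\partial_x$, $f_2\in\cC^{3/2}$, $f_3\in\cC^{2/3}$ and $f_4$ smooth, with the following properties. The fields $f_1$, $f_2$, $[f_1,[f_1,f_4]]$ and $[f_2,[f_1,f_3]]$ are continuous and span $\rr^4$, but \eqref{holder} fails at the origin for $r=3$.
\end{proposition}

\begin{proof}
Use coordinates $(x,y,a,z)$. Let $t_1=1/16$, $\sigma_l=t_l^{5/4}$ and $t_{l+1}=\sigma_l/2$. Choose smooth $\psi_l$, with values in $[0,1]$, supported in $\{\sigma_l<|x|<2t_l\}$, equal to $1$ on $\{2\sigma_l\le|x|\le t_l\}$, and with $\psi_l^{(j)}=O(\sigma_l^{-j})$. The supports are disjoint. Choose $\vartheta\in C_c^\infty(\rr)$ with $\vartheta(u)=u$ for $|u|\le5$, and put
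\[
S_l(x)=\sqrt2\,\psi_l(x)\sin(x/\sigma_l),\qquad A=\sum_l\sigma_l^{3/2}S_l,\qquad
b_l=t_l\int_0^xS_l(u)\,\vartheta\Big(\frac{a-yA(u)}{t_l\sigma_l^{3/2}}\Big)du.
\]
With $b=xy+\sum_lb_l$, the fields are
\[
f_1=\partial_x,\qquad f_2=\partial_y+A(x)\,\partial_a,\qquad f_3=b(x,y,a)\,\partial_z,\qquad f_4=x^2\partial_a.
\]
They are uniquely integrable, and $A\in\cC^{3/2}$. The $b_l$ are smooth, with $|b_l|\le Ct_l^2$ and $|\nabla b_l|\le Ct_l\sigma_l^{-3/2}$. By interpolation, $\|b_l\|_{\cC^{2/3}}\le Ct_l^{4/3}/\sigma_l=Ct_l^{1/12}$, so the series converges in $\cC^{2/3}$. Each $\partial_xb_l$ depends only on $x$ and $a-yA(x)$, and so is annihilated by $f_2$. Hence $[f_2,[f_1,f_3]]=\partial_z$. Also $[f_1,[f_1,f_4]]=2\partial_a$.

Along a trajectory from $0$ of duration at most $t_l$, we have $|x|,|y|\le t_l$. On this range $|A|\le\sqrt2\,\sigma_l^{3/2}$ and $x^2\le\sigma_l^{3/2}$, so $|a|\le2t_l\sigma_l^{3/2}$. In this box $b_k=0$ for $k<l$, and $\sum_{k>l}|b_k|=O(\sigma_l^2)$. Moreover, the argument of $\vartheta$ in $b_l$ lies in $[-5,5]$, whence
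\[
xy+b_l=y\int_0^x(1-S_l^2)\,du+a\,\sigma_l^{-3/2}\int_0^xS_l\,du=O(t_l\sigma_l).
\]
It follows that $|z|\le Ct_l^2\sigma_l=Ct_l^{13/4}$. Thus $T(0,0,0,2Ct_l^{13/4})\ge t_l$ for every $l$, which contradicts \eqref{holder} with $r=3$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{product}}\label{app-product}
Take Littlewood-Paley decompositions $u_i=\sum_Nu_{i,N}$, with $N=1,2,4,\dots$. They satisfy
\[
\|D^ju_{i,N}\|_\infty\le C_jN^{j-\alpha}\|u_i\|_{\cC^\alpha}\quad\text{for all }j\ge0;
\]
see \cite[Chapter~2]{BCD}. Normalize $\|u_i\|_{\cC^\alpha}=1$ and expand the product. By symmetry it suffices to sum the terms with frequencies $N_1\ge N_2\ge N_i$ for $i\ge3$.

For (i), integrate by parts to remove all derivatives from the first factor. Each derivative now falls on $\varphi$ or on a factor of frequency at most $N_2$. The term is therefore bounded by
\[
C\|\varphi\|_{W^{m-1,1}}\,N_1^{-\alpha}N_2^{m-1-\alpha}\prod_{i\ge3}N_i^{-\alpha}.
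\]
Summing over $N_1\ge N_2$ and over the $N_i$ with $i\ge3$ leaves $N_2^{m-1-2\alpha}$, which is summable. For two unequal exponents, either ordering of the frequencies leaves $N^{m-1-\alpha_1-\alpha_2}$.

For (ii), if $\mu_1$ contains no derivative in $\eta$, the same computation puts no such derivative on $\varphi$. Otherwise, leave one derivative in $\eta$ on the first factor and remove all the others. At most $k-2$ derivatives in $\eta$ reach $\varphi$, and the frequencies contribute
\[
N_1^{1-\alpha}N_2^{m-2-\alpha}\prod_{i\ge3}N_i^{-\alpha}.
\]
Since $\alpha>1$, summation again leaves $N_2^{m-1-2\alpha}$.\qed

\section{Proof of Theorem~\ref{open}}\label{app-open}
The use of Brouwer's theorem on sums of paths goes back at least to Goto's proof of Yamabe's theorem \cite{Goto}.

\emph{Step 1: reaching the convex hull.}
Consider one system that realizes some covector, and fix $\delta$. Let $E$ be the span of $\gamma(K)$ and $k=\dim E$. Choose $e_1,\dots,e_k\in\gamma(K)$ spanning a parallelepiped of maximal volume, and let $\pi\colon E\to\rr^k$ give the coordinates in this basis. By Cramer's rule, $|\pi u|_\infty\le1$ for all $u\in\cH_\delta$. Choose paths $\beta_i\colon[0,1]\to K$ with $\gamma(\beta_i(0))=0$ and $\gamma(\beta_i(1))=e_i$. Extend them to $\rr$ as constants on either side of $[0,1]$.

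Let $L=2n+1$ and $Q=[-L,L]^k$. For $s\in Q$, let $W(s)$ be the concatenation, in a fixed order, of the words
\[
w_{\beta_i(s_i-l)}\,w_{\beta_i(-s_i-l)}^{-1},\qquad1\le i\le k,\quad0\le l<L,
\]
and put
\[
\Gamma(s)=\sum_{i,l}\big(\gamma(\beta_i(s_i-l))-\gamma(\beta_i(-s_i-l))\big).
\]
Both depend continuously on $s$. The number of factors is bounded, so a trajectory of $W(s)$ starting at distance $O(\delta)$ from $0$ is at distance $O(\ve)$ after each factor. Definition~\ref{almost} then gives
\begin{equation}\label{block}
y=x+\Gamma(s)+o(\delta)\qquad\text{for }x=O(\delta),\ y\in W(s)(x),
\end{equation}
uniformly in $s$.

For $s_i\ge0$, the terms with index $i$ in $\Gamma(s)$ add up to $\lfloor s_i\rfloor e_i+\gamma(\beta_i(s_i-\lfloor s_i\rfloor))$. Their sum is odd in $s_i$. Hence $|s-\pi\Gamma(s)|_\infty\le2n$. The continuous map
\[
\Theta(s,u)=s-\pi\Gamma(s)+\pi u
\]
therefore sends $Q\times\cH_\delta$ into $Q$. Moreover, $\Theta(s,u)=s$ if and only if $\Gamma(s)=u$.

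\emph{Step 2: choosing finitely many systems.}
If $v_\delta$ realizes $p$ with constant $c$, put $u=v_\delta/(\delta+|v_\delta|)$. Then $|u|\le1$, $\delta u\in\cH_\delta$, and $q\cdot u\ge c/2$ whenever $|q-p|\le c/2$. By compactness of the unit sphere, there are finitely many systems, indexed by $b$, and a new constant $c>0$, such that the corresponding vectors satisfy
\[
\max_b\,q\cdot u_b\ge c|q|\qquad\text{for all $q$ and all small $\delta$.}
\]
The linear map $A\lambda=\sum_b\lambda_bu_b$ thus has a right inverse $A^\#$ of norm at most $1/c$.

Let $Q_b,W_b,\Gamma_b,\Theta_b$ be the objects of Step 1. For $\mathbf s=(s^b)\in\prod_bQ_b$, let $\mathbf W(\mathbf s)$ be the concatenation of the $W_b(s^b)$. It has a bounded number of arcs and duration $O(\delta^{1/r})$. Applying \eqref{block} to one block after another, we obtain the implication
\begin{equation}\label{total}
|\lambda|\le1,\quad\Gamma_b(s^b)=\delta\lambda_bu_b\ \text{ for all }b,\quad y\in\mathbf W(\mathbf s)(0)\quad\Longrightarrow\quad|y-\delta A\lambda|=o(\delta).
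\end{equation}
Fix $\delta$ so small that this error is less than $c\delta/2$.

\emph{Step 3: the fixed point.}
Let $|x|\le c\delta/2$, and let $\mathsf r$ be the radial retraction onto the closed ball of radius $c\delta/2$. Choose smooth compactly supported fields $g^i$ converging uniformly to $f$. Let $y_i(\mathbf s)$ be the endpoint of the trajectory of $g^i$ from $0$ along $\mathbf W(\mathbf s)$. The map
\[
(\mathbf s,\lambda)\longmapsto\Big(\big(\Theta_b(s^b,\delta\lambda_bu_b)\big)_b,\ \ \delta^{-1}A^\#\big(x-\mathsf r(y_i(\mathbf s)-\delta A\lambda)\big)\Big)
\]
is continuous and sends $\prod_bQ_b\times\{|\lambda|\le1\}$ into itself. By Brouwer's theorem it has a fixed point.

Along a subsequence these fixed points converge to some $(\mathbf s,\lambda)$. By the Arzel\`a-Ascoli theorem, we may assume that the corresponding trajectories converge to a trajectory of $f$, with endpoint $y\in\mathbf W(\mathbf s)(0)$. In the limit,
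\[
\Gamma_b(s^b)=\delta\lambda_bu_b\quad\text{for all }b,\qquad\delta A\lambda=x-\mathsf r(y-\delta A\lambda).
\]
By \eqref{total}, the retraction fixes $y-\delta A\lambda$. Hence $y=x$. Taking $\delta=2|x|/c$ for small $x\neq0$ completes the proof.\qed

\end{document}
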